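# Long Gaps between Almost Primes of Every Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G_r(X)$ be the greatest number of consecutive integers in $[1,X]$ each of which has more than $r$ distinct prime factors, and let $\log_k$ be the $k$-fold logarithm. Gaps between primes are known to exceed every multiple of $\log X$; see [2] and the recent improvement [8]. Erdős asked whether this remains true for the integers with at most two prime factors [1, Problem 1139]. We prove that it is true for the integers with at most $r$ prime factors, for every $r$:
$$G_r(X)\gg r^{-3}\log X\,(\log\log X)^{4/2^{r}}\qquad(r\ge2).\tag{0}$$
The implied constant is absolute, and $r$ may grow with $X$ as long as $2^r\le\log_3X/\log_4X$. In particular, there are $\log X$ consecutive integers below $X$ which all have at least $(1/\log2-o(1))\log_4X$ distinct prime factors. We also prove that a single congruence to a modulus at most $X$, which is what the Erdős–Rankin method produces, can force only $O(\log_5X)$ prime factors on every member of such an interval. The proof of (0) assumes only the estimates of Chebyshev and Mertens. The last section explains the mechanism and its relation to earlier work.

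## 1. Sieve Lemma

We first reduce the task of giving prime factors to many shifts $n+h$ at once to a variational problem for a single shift. That problem is treated in the second section and the small primes in the third. The three results are combined in the fourth section.

Throughout, $X$ is sufficiently large, $p$ is a prime, and all implied constants are absolute. Let $H$ be a positive integer with $H\le(\log X)^2$, and put
$$L=\log\log X,\quad z=(\log X)^{10},\quad Z=\exp\big((\log X)^{1/10}\big),\quad R=X^{1/10}.\tag{1.1}$$
Let $\mathcal P$ be the set of primes in $(z,Z]$, and $P$ their product. Let $S$ be the random subset of $\mathcal P$ which contains each $p$ independently with probability
$$q_p=\frac1{p-H+1}.\tag{1.2}$$
Thus $1/p\le q_p\le2/p$ and $\sum_{p\in\mathcal P}q_p\le L$. The *energy* of a real function $\psi$ on the subsets of $\mathcal P$ is defined by
$$\mathcal E(\psi)=\sum_{p\in\mathcal P}q_p\log p\;\mathbb E\big(\psi(S\cup\{p\})-\psi(S\setminus\{p\})\big)^2.\tag{1.3}$$

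Suppose that for each $1\le h\le H$ we are given an integer $0\le j_h\le L$ and a function $\psi_h$ with
$$0\le\psi_h\le1,\qquad\mathbb E\psi_h^2\ge\tfrac12,\qquad\psi_h(S)=0\ \text{ if }\ |S|<j_h.\tag{1.4}$$
Suppose also that
$$\sum_{h\le H}\mathcal E(\psi_h)\le\frac1{80}\log X.\tag{1.5}$$

The functions
$$\chi_d(S)=\prod_{p\mid d}\frac{\mathbf 1_{p\in S}-q_p}{\sqrt{q_p(1-q_p)}},\qquad d\mid P,$$
form an orthonormal basis, and $|\chi_d|\le\sqrt d$. Write $\psi_h=\sum_d\lambda_h(d)\chi_d$. By Parseval's identity, the expectation in (1.3) for $\psi_h$ equals $(q_p(1-q_p))^{-1}\sum_{d:\,p\mid d}\lambda_h(d)^2$. Also $|\lambda_h(d)|\le\mathbb E|\chi_d|$. Hence
$$\sum_d\lambda_h(d)^2=\mathbb E\psi_h^2,\qquad\sum_d\lambda_h(d)^2\log d\le\mathcal E(\psi_h),\qquad\lambda_h(d)^2\le\prod_{p\mid d}4q_p.\tag{1.6}$$

Put $\delta=(\log X)^{-1/2}$ and $\eta=1/\log Z$. If $\delta\log d\le1$, then $d^\delta\le1+2\delta\log d$. The remaining $d$ satisfy $d^\delta\le d^\eta e^{1-\eta/\delta}$, so their contribution to $\sum_d\lambda_h(d)^2d^\delta$ is at most
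$$e^{1-\eta/\delta}\prod_{p\in\mathcal P}(1+4eq_p)\le\exp\big(1+11L-(\log X)^{2/5}\big)\le\frac1H.$$
Since $\mathbb E\psi_h^2\ge\frac12$, it follows that
$$\sum_d\lambda_h(d)^2d^\delta\le\mathbb E\psi_h^2\cdot\exp\big(4\delta\mathcal E(\psi_h)+2/H\big).\tag{1.7}$$

Now let $\mathbf S=(S_1,\dots,S_H)$ consist of independent copies of $S$, and put
$$\Psi(\mathbf S)=\prod_h\psi_h(S_h),\qquad\Lambda(\mathbf S)=\sum_{d_1\cdots d_H\le R}\ \prod_h\lambda_h(d_h)\chi_{d_h}(S_h),\qquad M=\mathbb E\Psi^2.\tag{1.8}$$
Here $M=\prod_h\mathbb E\psi_h^2>0$. Orthonormality, (1.5) and (1.7) give
$$\mathbb E(\Psi-\Lambda)^2\le R^{-\delta}\prod_h\sum_d\lambda_h(d)^2d^\delta\le e^2M\exp\Big(-\frac1{20}\sqrt{\log X}\Big).\tag{1.9}$$

To detect the event $|S_h|<j_h$, let $m=2\lceil5L\rceil$ and
$$\beta_h(S)=\frac1{m!}\prod_{i=0}^{m-1}\big(|S|-j_h-i\big).\tag{1.10}$$
As $m$ is even, we have $\beta_h(S)\ge1$ if $|S|<j_h$, and $0\le\beta_h(S)\le\binom{|S|}m$ otherwise. In all cases
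$$0\le\beta_h\le B,\qquad B=(2Z)^m\le\exp\big((\log X)^{1/5}\big).$$
By (1.4),
$$\mathbb E\,\beta_h\psi_h^2\le\mathbb E\binom{|S|}m\le\frac{L^m}{m!}\le(\log X)^{-10}.$$
Therefore, by independence and (1.9),
$$\mathbb E\,\beta_h(S_h)\Lambda^2\le2\,\mathbb E\,\beta_h(S_h)\Psi^2+2B\,\mathbb E(\Psi-\Lambda)^2\le5M(\log X)^{-10}.\tag{1.11}$$

Let $\mathcal D$ be the event that $S_1,\dots,S_H$ are pairwise disjoint. Since $\mathbb E\,\mathbf 1_{p\in S}\psi_h^2\le2q_p\mathbb E\psi_h^2$, we have
$$\mathbb E(1-\mathbf 1_{\mathcal D})\Psi^2\le M\sum_{h<h'}\sum_{p\in\mathcal P}4q_p^2\ll\frac{MH^2}z=o(M).$$
With (1.9), this gives $\mathbb E\,\mathbf 1_{\mathcal D}\Lambda^2=(1+o(1))M$. Put
$$F(\mathbf S)=\Big(1-\sum_{h\le H}\beta_h(S_h)\Big)\Lambda(\mathbf S)^2.\tag{1.12}$$
Then (1.11) shows that $\mathbb E\,\mathbf 1_{\mathcal D}F\ge M/2$, and so
$$\mathbb E(F\mid\mathcal D)\ge M/2.\tag{1.13}$$

We now pass to the integers. Let $S_h(n)$ be the set of $p\in\mathcal P$ dividing $n+h$. If $n$ is uniformly distributed modulo $P$, then $\mathbf S(n)$ has *exactly* the law of $\mathbf S$ conditioned on $\mathcal D$. Indeed, under both laws distinct primes behave independently, and a prime $p$ lies in at most one of the $H$ sets. The probability that it lies in a specified set, divided by the probability that it lies in none, is $1/(p-H)$ under the first law and $q_p/(1-q_p)$ under the second. These agree by (1.2). Thus the mean of $F(\mathbf S(n))$ over a complete period is at least $M/2$.

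Let $Q\le X^{1/5}$ be coprime to $P$, let $b$ be an integer, and let $\mathcal N$ be the set of $n\equiv b\pmod Q$ in $(X/4,X/2]$. Then $|\mathcal N|\gg X^{4/5}$. The number of terms of $\Lambda$ in (1.8) is at most
$$R^2\prod_{p\in\mathcal P}(1+p^{-2})^H\le2R^2.$$
As a function of $n$, each term is bounded by $\sqrt{MR}$ and has a period which divides $P$ and is at most $R$. On expanding (1.10), we find that $\beta_h(S_h(n))$ is a linear combination of functions $\mathbf 1_{d\mid n+h}$ with $d\mid P$ and $d\le B$, and that the absolute values of the coefficients sum to at most $B$.

Consequently $F(\mathbf S(n))$ is a sum of periodic functions whose periods are coprime to $Q$ and at most $BR^2$, and whose supremum norms sum to $O(HBR^5M)$. Splitting $\mathcal N$ into complete periods and a remainder for each of these functions, we get
$$\sum_{n\in\mathcal N}F(\mathbf S(n))\ge\tfrac12M|\mathcal N|-O(HB^2R^7M)\ge\tfrac13M|\mathcal N|.\tag{1.14}$$
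The summand is not positive if $|S_h(n)|<j_h$ for some $h$, and it never exceeds $\Lambda^2\le4R^5M$. Since $|\mathcal N|/R^5\gg X^{3/10}$, we have proved the following.

**Lemma 1.** *Assume (1.4) and (1.5). Let $Q\le X^{1/5}$ be coprime to $P$, and let $b$ be any integer. Then there are at least $X^{1/4}$ integers $n\equiv b\pmod Q$ in $(X/4,X/2]$ such that, for every $h\le H$, the number $n+h$ is divisible by at least $j_h$ primes of $\mathcal P$.*

## 2. Choice of Weights

We need functions of small energy which vanish on all sets with fewer than $j$ elements. We measure the primes of $\mathcal P$ on the scale
$$s(p)=\log\frac{\log p}{\log z}\in(0,T],\qquad T=\log\frac{\log Z}{\log z},$$
and note that $L/20\le T\le L$. By Mertens' theorem, every interval $I\subseteq[0,T]$ satisfies
$$\Big|\sum_{s(p)\in I}q_p-|I|\Big|\le1.\tag{2.1}$$
The same holds with $q_p/(1-q_p)$ in place of $q_p$.

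Let $j\ge1$, and put
$$\kappa=T^{2^{1-j}},\qquad T_i=\kappa^{2^{i-1}}\quad(1\le i\le j).$$
We assume that $\kappa$ exceeds a sufficiently large absolute constant $\kappa_0$. The definition is arranged so that
$$T_j=T,\qquad T_1T_2\cdots T_{a-1}=T_a/\kappa\quad(1\le a\le j).\tag{2.2}$$
Let $s_i(S)$ be the value of $s$ at the $i$th smallest element of $S$, with $s_i(S)=T$ if $|S|<i$. We take
$$\psi(S)=\prod_{i=1}^j\max\Big(0,\,1-\frac{s_i(S)}{T_i}\Big).\tag{2.3}$$
Then $0\le\psi\le1$, and the last factor vanishes when $|S|<j$.

For $0\le\alpha\le T$, let $\alpha+Y_i(\alpha)$ be the value of $s$ at the $i$th smallest $p\in S$ with $s(p)>\alpha$, or $T$ if there is no such prime. If $Y_i(\alpha)>t\ge0$, then $\alpha+t<T$, and the number $V$ of $p\in S$ with $\alpha<s(p)\le\alpha+t$ is less than $i$. So (2.1) gives
$$\mathbb P(Y_i(\alpha)>t)\le2^i\,\mathbb E\,2^{-V}\le2^ie^{-(t-1)/2},$$
whence
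$$\mathbb E\,Y_i(\alpha)^2\ll i^2.\tag{2.4}$$
In particular, as $s_i(S)=Y_i(0)$,
$$\mathbb E(1-\psi)\le\sum_{i\le j}\frac{\mathbb E\,s_i(S)}{T_i}\ll\frac1\kappa.$$
Thus $\mathbb E\psi^2\ge\frac12$.

To estimate the energy, fix $p\in\mathcal P$ and a set $S$ not containing $p$. Adjoining $p$ does not increase any $s_i$, so
$$\Delta=\psi(S\cup\{p\})-\psi(S)\ge0.$$
Let $a-1$ be the number of elements of $S$ below $p$. If $a>j$, then $\Delta=0$. If $a\le j$ and $\Delta\ne0$, then $\psi(S\cup\{p\})>0$, which requires
$$s(p)\le T_a\qquad\text{and}\qquad s_i(S)\le T_i\quad(i<a).\tag{2.5}$$
Adjoining $p$ leaves $s_1,\dots,s_{a-1}$ unchanged, replaces $s_a(S)$ by $s(p)$, and replaces $s_i(S)$ by $s_{i-1}(S)$ for $i>a$. The changes therefore telescope:
$$\Delta\le\sum_{i=a}^j\frac{s_i(S)-s_i(S\cup\{p\})}{T_i}\le\frac{s_j(S)-s(p)}{T_a}\le\frac{Y_j(s(p))}{T_a}.\tag{2.6}$$

Consider the event that $S$ has exactly $a-1$ elements below $p$ and that these satisfy (2.5). By (2.1) and (2.2), its probability is at most
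$$\prod_{z<p'<p}(1-q_{p'})\ \prod_{i<a}\ \sum_{s(p')\le T_i}\frac{q_{p'}}{1-q_{p'}}\le e^{1-s(p)}\prod_{i<a}(T_i+1)\ll e^{-s(p)}\frac{T_a}\kappa.\tag{2.7}$$
The last constant is absolute because $\sum_i1/T_i\ll1$. This event depends only on the primes below $p$, while $Y_j(s(p))$ depends only on those above $p$. Since $\log p=e^{s(p)}\log z$, the estimates (2.4)–(2.7) give
$$\mathcal E(\psi)\ll\sum_{a\le j}\ \sum_{s(p)\le T_a}q_p\log z\cdot\frac{T_a}\kappa\cdot\frac{j^2}{T_a^2}\ll\frac{j^3\log z}\kappa.$$
We record the outcome.

**Lemma 2.** *If $j\ge1$ and $T^{2^{1-j}}>\kappa_0$, then the function (2.3) satisfies (1.4) with $j_h=j$, and*
$$\mathcal E(\psi)\ll j^3L\,T^{-2^{1-j}}.\tag{2.8}$$

## 3. Small Primes

Next we choose the class $b\bmod Q$, by a weighted form of the Erdős–Rankin construction [10]. Put
$$w=\frac1{10}\log X,\qquad Q=\prod_{p\le w}p,\qquad u=4\log L,\qquad v=w^{1/u}.$$
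Then $Q\le4^w\le X^{1/5}$ and $(Q,P)=1$. Let $\nu(h)$ be the number of primes $p\le w$ dividing $b+h$. We shall bound $\sum_{h\le H}K^{-\nu(h)}$ under the conditions
$$w\le H\le wL^2,\qquad u\le K\le\sqrt L.\tag{3.1}$$

Take $b\equiv0\pmod p$ for $v<p\le w$, and let $b$ be uniformly distributed modulo the product of the primes up to $v$. Let $\omega^*(h)$ be the number of primes in $(v,w]$ dividing $h$. The mean of our sum is
$$\prod_{p\le v}\Big(1-\frac{1-1/K}p\Big)\sum_{h\le H}K^{-\omega^*(h)}\ll\frac uL\sum_{h\le H}K^{-\omega^*(h)},\tag{3.2}$$
because $(\log v)^{1/K}\le L^{1/u}\ll1$.

Write $f(h)$ for the largest divisor of $h$ composed of primes up to $v$. Call $h\le H$ *exceptional* if at least one of the following holds:

- $h\le\sqrt H$;
- $p^2\mid h$ for some $p>v$;
- $h$ has a prime factor greater than $w$;
- $f(h)>\sqrt H$.

The first two cases account for $O(H/L)$ integers. The third accounts for at most $H\sum_{w<p\le H}1/p\ll H(\log L)/L$. The fourth accounts for at most $H\sum1/f$, where $f>\sqrt H$ is composed of primes up to $v$, and this is at most
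$$H\cdot H^{-1/(2\log v)}\prod_{p\le v}\big(1-p^{-1+1/\log v}\big)^{-1}\ll He^{-u/2}\log v\ll\frac HL.$$

If $h$ is not exceptional, then $\omega^*(h)\ge1$, and equality means that $h/f(h)$ is prime. The number of non-exceptional $h$ with $\omega^*(h)=1$ is therefore at most $\sum\pi(H/f)$, where now $f\le\sqrt H$ is composed of primes up to $v$. This is
$$\ll\frac H{\log H}\prod_{p\le v}\Big(1-\frac1p\Big)^{-1}\ll\frac Hu.$$
Altogether, by (3.1),
$$\sum_{h\le H}K^{-\omega^*(h)}\ll\frac{H\log L}L+\frac H{uK}+\frac H{K^2}\ll\frac H{uK}.$$
Inserting this into (3.2) yields the next lemma.

**Lemma 3.** *Under (3.1), there is a class $b\bmod Q$ for which*
$$\sum_{h\le H}K^{-\nu(h)}\ll\frac H{KL}.\tag{3.3}$$

## 4. Proof of (0)

Let $r\ge2$ and $2^r\le\log L/\log\log L$. With a small absolute constant $0<c\le1$, put
$$K=T^{2^{1-r}},\qquad H=\lfloor cr^{-3}K^2\log X\rfloor.\tag{4.1}$$
Since $\log T\sim\log L$, the conditions on $r$ give
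$$(\log L)^{3/2}\le K\le\sqrt L,\qquad r\ll\log\log L.$$
Hence $\log X\le H\le L\log X$, the conditions (3.1) hold, and $K>\kappa_0$.

Take $b$ from Lemma 3, and put $j_h=\max(0,r-\nu(h))$. If $j_h=0$, let $\psi_h=1$, which has energy zero. Otherwise let $\psi_h$ be the function (2.3) with $j=j_h$. In that case
$$T^{2^{1-j_h}}=K^{2^{\nu(h)}}\ge K^{1+\nu(h)},$$
so Lemma 2 applies. By (2.8) and (3.3),
$$\sum_{h\le H}\mathcal E(\psi_h)\ll\frac{r^3L}K\sum_{h\le H}K^{-\nu(h)}\ll\frac{r^3H}{K^2}\le c\log X.\tag{4.2}$$
We fix $c$ so small that (1.5) follows.

Lemma 1 now supplies at least $X^{1/4}$ integers $n\in(X/4,X/2]$ such that each $n+h$, $h\le H$, has $\nu(h)$ prime factors up to $w$ and at least $j_h$ in $\mathcal P$. Thus each $n+h$ has at least $r$ distinct prime factors not exceeding $Z$.

If such a number has exactly $r$ distinct prime factors, it is a product of $r$ powers of primes up to $Z$. There are at most $(2Z\log X)^r$ such products up to $X$, and they exclude at most $H(2Z\log X)^r=X^{o(1)}$ values of $n$. For any remaining $n$, all of $n+1,\dots,n+H$ have more than $r$ distinct prime factors. Therefore $G_r(X)\ge H$. Since
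$$K^2=T^{4/2^r}\ge\frac1{20}L^{4/2^r},$$
the assertion (0) is proved.

We note two consequences.

1) Fix $r\ge2$, and let $u_1<u_2<\cdots$ be the integers with at most $r$ prime factors, counted with or without multiplicity. Then
$$\limsup_{k\to\infty}\frac{u_{k+1}-u_k}{\log k\,(\log\log k)^{4/2^r}}>0.\tag{4.3}$$
Indeed, the run just found lies in a gap $(u_k,u_{k+1})$ with $k\le X$, and $k\to\infty$ with $X$. In particular, $(u_{k+1}-u_k)/\log k$ is unbounded for every $r$. Erdős's question is the case $r=2$.

2) Take the largest admissible $r$. Then, for every large $X$, there is a run of at least $\log X$ consecutive integers up to $X$ in which each member has more than
$$\frac{\log_4X-\log_5X}{\log2}\tag{4.4}$$
distinct prime factors.

## 5. Limit of Congruences

Here we show that (4.4) cannot be obtained by choosing a residue class alone. The notation of this section is independent of that above.

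We quote the following case of the fundamental lemma of the sieve [5, Theorem 2.5]. There is an absolute constant $0<\varepsilon<\frac14$ with this property. Let $J\ge1$, and let $d\le J^{2\varepsilon}$ be a product of distinct primes up to $J^\varepsilon$. Among any $J+O(1)$ consecutive integers, the number of those whose prime factors up to $J^\varepsilon$ are exactly the prime factors of $d$ is
$$\ll\frac J{\varphi(d)\log2J}.\tag{5.1}$$
A lower bound of the same order holds when $J$ is large.

Consider $N$ consecutive integers, with $N$ large. Put $A_i=2^{2^i+i}$, and let $g$ be the largest index with $4A_g\le\log\log N$. Then
$$g\le\frac{\log_4N}{\log2}+O(1),\qquad\log\log N\ll A_{g+1}.$$
For $1\le i\le g$, let $I_i$ be the set of primes $\ell$ with
$$e^{-2A_i}\le\frac{\log\ell}{\varepsilon\log N}<e^{-A_i}.$$
These sets are disjoint, and $\sum_{\ell\in I_i}1/(\ell-1)$ differs from $A_i$ by at most $1$. Since $A_{i+1}\ge8A_i$, a product containing at most one prime from each $I_i$ does not exceed the square of its largest prime factor.

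Let $\mathcal A$ be the set of integers in our interval whose prime factors up to $N^\varepsilon$ consist of exactly one prime from each $I_i$. The lower bound in (5.1) gives
$$|\mathcal A|\gg A_1\cdots A_g\frac N{\log N}.\tag{5.2}$$

Let $N^\varepsilon<p\le N$ and $J=N/p$. Let $a=a(p)$ be the least index $a\le g$ with $\log J\ge e^{-2A_a}\log N$, or $g+1$ if there is none. For $i<a$, the set $I_i$ contains no prime up to $J^\varepsilon$. Hence, if $pk\in\mathcal A$, the primes up to $J^\varepsilon$ dividing $k$ consist of at most one from each of $I_a,\dots,I_g$, and their product is at most $J^{2\varepsilon}$. By (5.1) and (5.2), the number of multiples of $p$ in $\mathcal A$ is
$$\ll\frac J{\log2J}\prod_{i=a}^g(A_i+2)\ll\frac{|\mathcal A|}{A_1\cdots A_{a-1}}\cdot\frac{\log N}{p\log(2N/p)}.\tag{5.3}$$

For an integer $t\ge0$, the primes $p>N^\varepsilon$ with $2^t\le N/p<2^{t+1}$ contribute $O(1/(t+1))$ to the sum of the last factor in (5.3). Summing over the relevant $t$, we see that the primes with $a(p)=a$ contribute $O(A_a)$, also when $a=g+1$. So the average number of prime factors in $(N^\varepsilon,N]$ of a member of $\mathcal A$ is
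$$\ll\sum_{a\ge1}\frac{A_a}{A_1\cdots A_{a-1}}=\sum_{a\ge1}2^{2+a-a(a-1)/2}\ll1.$$
A prime greater than $N$ divides at most one member of $\mathcal A$. By (5.2), any $2N/\log N$ such primes add only $O(1)$ to this average. We conclude as follows.

**Lemma 4.** *Let $\mathcal Q$ consist of all primes up to $N$ and at most $2N/\log N$ other primes. Any $N$ consecutive integers include one which is divisible by at most $\log_4N/\log2+O(1)$ primes of $\mathcal Q$.*

Take $N=\lfloor\log X\rfloor$. A modulus $Q\le X$ has at most $2N/\log N$ prime factors greater than $N$. Hence, for every $b$, there is an $h\le\log X$ such that the greatest common divisor $(b+h,Q)$ has at most $\log_5X/\log2+O(1)$ distinct prime factors. This is exponentially fewer than (4.4).

## 6. Expository

The mean gap between integers with at most $r$ prime factors has order $\log X/(\log\log X)^{r-1}$. A simple congruence construction does better. One takes $n$ divisible by all primes up to $H$, and assigns $r$ fresh primes to each $h\le H$ having fewer than $r$ prime factors. This gives $G_r(X)\gg_r\log X/(\log_3X)^{r-2}$ for $r\ge2$. We know of no published bound of order greater than $\log X$ for any $r\ge2$.

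Further progress by congruences leads to the problem of covering $[1,N]$ several times with one residue class for each prime up to $N$. Erdős asked for a double covering [1, Problem 689], and Green for a tenfold one [4, Problem 45]. Lemma 4 lowers the trivial upper bound $\log\log N+O(1)$ for the attainable multiplicity to $O(\log_4N)$. It does not decide whether that multiplicity is bounded, and the proof of (0) does not depend on the answer.

Several ingredients of the first section are due to others.

- Testing an inequality against the square of a truncated divisor sum, as in (1.12) and (1.14), is the positivity argument of Selberg's sieve in the form used by Goldston, Motohashi, Pintz and Yıldırım [3, Section 3].
- The use of a separate divisor for each shift, with a bound on their product, is that of the Maynard–Tao sieve [6].
- The closest earlier work is [8], whose method we know from Radomskii's account [9, Section 3]. There, such weights give *one* prime factor to each of $c\log X$ shifts, and this leads to prime gaps $\gg\log X(\log_2X)^2\log_4X/(\log_3X)^2$. The product form (1.8), and its truncation by Rankin's trick with so many shifts, come from that work. Its lemma on shifts corresponds to the case $j=1$ of our Lemmas 1 and 2, and we claim no improvement for prime gaps.
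- The majorant (1.10) is of the type used in Brun's pure sieve, and (1.6) is standard analysis on the biased cube [7, Chapter 8].

The new ingredients are the energy criterion (1.5) for arbitrary functions $\psi_h$, and the function (2.3). Informally, (2.3) sets a deadline $T_a$ for the $a$th prime factor. A change made at the prime $p$ costs $\log p=e^{s(p)}\log z$. It is needed only when the $a$th factor has not yet appeared, and by (2.7) this has probability of order at most $e^{-s(p)}T_1\cdots T_{a-1}$. The exponentials cancel, so all scales are equally expensive. The energy is quadratic, so spreading the change over $T_a$ scales divides its cost by $T_a$. The $a$th factor thus costs about
$$\frac{T_1\cdots T_{a-1}}{T_a}\log z.$$
With equal deadlines, only the first factor would be cheap. When each deadline is the square of the preceding one, all $j$ factors enjoy the same saving $T^{-2^{1-j}}$. Lemma 3 in effect provides one further factor at no cost, and this accounts for the exponent $4/2^r$ in (0).
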